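\documentclass[reprint,amsmath,amssymb,onecolumn]{revtex4-1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{{\cal A}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Generalized Lagrangian orbits in barred galaxies with a second pattern of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When the bar and the spirals of a galaxy have different pattern speeds, manifold spirals emanate from two unstable periodic orbits $GL_1$, $GL_2$, which replace the Lagrangian points $L_1$, $L_2$. The existing theory of these orbits requires the spirals to be weak with respect to the bar, and the forcing to be non-resonant. Here we prove, by a minimax argument, that a pair of periodic orbits exists for any amplitudes and any two pattern speeds. Apart from non-generic degenerate cases, these orbits have exactly one Floquet multiplier larger than 1, and hence unstable manifolds. For a flat rotation curve with any bounded perturbation, we give explicit bounds on their Jacobi constant and mean radius. In ranges of pattern speeds that include values used for the Milky Way, the bounds close on the bar's corotation as the perturbation tends to zero. We also give an explicit finite amplitude below which a pair corotates exactly with the bar. If both patterns are weak with respect to the axisymmetric field, we show that, away from resonances, $GL_1$ and $GL_2$ stay at the ends of the bar, are simply unstable and have trailing manifolds, however weak the bar is compared with the spirals. When the bar's corotation coincides with the spirals' inner Lindblad resonance, the orbits survive, and their size scales as the cube root of the spiral amplitude.
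\end{abstract}

\maketitle

\section{Introduction}

In the manifold theory (\cite{rom06}; \cite{vog06}), the spirals of a barred galaxy are traced by stars which leave the bar along unstable manifolds near the Lagrangian points $L_1$ and $L_2$. These points cease to exist if the spirals have a pattern speed of their own, as often happens in simulations (\cite{sel88}). Efthymiopoulos, Harsoula and Contopoulos (\cite{ehc}, hereafter EHC) showed by perturbation theory that the points are then continued as unstable periodic orbits $GL_1$, $GL_2$, and they computed the manifolds of these orbits in a Milky-Way type model. The orbits are unstable relatives of the `loops' of double-barred galaxies (\cite{mac97}). With more than one extra pattern speed they become quasi-periodic, and rigorous persistence results of KAM type hold for a Cantor set of parameters (\cite{jor97}).

The construction of EHC has two restrictions. First, the spirals must be a small perturbation {\it of the bar}. As stressed recently in \cite{sol26}, many galaxies have spirals as strong as their bars, and in this regime the equilibria of the momentarily frozen potential are displaced by $20^\circ$--$50^\circ$ from the bar's axis. They can even circulate in azimuth (\cite{wu16}). Such equilibria are not orbits, so these computations do not tell whether $GL_1$ and $GL_2$ survive. Second, the epicyclic frequency must not resonate with the forcing. This excludes the case in which the bar's corotation coincides with the spirals' inner Lindblad resonance, which is the one favored by nonlinear mode coupling (\cite{tag87}).

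In the present paper we remove both restrictions for galaxies with two pattern speeds. Let $\Omega$ be the bar's pattern speed, and $\omega$ the frequency with which the potential varies in the bar's frame. Our main result is the following: {\it for any amplitudes of the bar and of the spirals, and for any $\omega$, there is a pair of periodic orbits in the bar's frame which, unless degenerate, have Morse index $2\lceil 2\Omega/\omega\rceil-1$ and are exponentially unstable} (Theorem \ref{th:any}). For a flat rotation curve we locate these orbits by explicit inequalities, again with no smallness assumption (Theorem \ref{th:loc}). The inequalities are sharp for the pattern speeds used by EHC.

Three further results give more detail under additional assumptions. Theorem \ref{th:ratio} recovers the local conclusions of EHC uniformly in the ratio of the two amplitudes. Theorem \ref{th:cor} gives exact corotation up to an explicit amplitude. Theorem \ref{th:res} treats the Lindblad resonance.

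The general tools are known. The minimax for even functionals is due to Clark \cite{cla72}, and the associated index estimate to Viterbo \cite{vit88} and Lazer and Solimini \cite{laz88}. The link between index and instability is Hill's formula, in the form of Bolotin and Treschev \cite{bol10}. Comparison with the action of collision orbits goes back to Gordon \cite{gor77}, and reduction near a circle of critical points is as in \cite{amb87}. The closest variational results known to us concern forced Kepler problems (\cite{bos19}; \cite{bos22}), where the singular center provides the winding classes. A galaxy has a regular center, and its corotation circle is in general a saddle of the action. What is new here is the identification of the minimax level that belongs to corotation, its exact evaluation, and the resulting theorems.

Section II contains the results for a general rotation curve, and section III those for a flat one. Section IV lists the conclusions. The proofs of two lemmas and the calculation at the resonance are placed in the Appendices.

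\section{Theory}

Let $z=\rho e^{i\phi}$ be the position in the disc plane, in the frame rotating with $\Omega=\Omega_{bar}>0$. A bar and an $m$-armed spiral, with $m$ even, give the potential
\begin{equation}\label{pot}
V=V_0(\rho)+\eps_bV_b(\rho,\phi)+\eps_sV_s(\rho,\phi+t\Delta),\qquad \Delta=\Omega-\Omega_{sp}\neq0,
\end{equation}
which has the period $T=2\pi/\omega$, with $\omega=m|\Delta|$. The second pattern can equally be a nuclear bar. For the non-perturbative results we need only the following properties.

(H1) $V$ is $T$-periodic in $t$, even in $z$, and smooth in $z$ with derivatives continuous in $(z,t)$. The force $\nabla V$ is bounded. If $\Omega/\omega$ is an integer, we also assume $V\to+\infty$ as $\rho\to\infty$, uniformly in $t$.

(H2) The Hessian of $V$ at $z=0$ is larger than $\Omega^2I$ at all times.

The second condition says that the central part of the galaxy rotates faster than the bar.

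Let $H$ be the Sobolev space $H^1$ of $T$-periodic loops $z(t)$, and let $\av{\cdot}$ denote the average over one period. The $T$-periodic orbits are the critical points on $H$ of the mean action
\begin{equation}\label{action}
\A(z)=\av{\tfrac12|Dz|^2-V(z,t)},\qquad Dz=\dot z+i\Omega z .
\end{equation}
At an equilibrium, $-\A$ equals the effective potential $\Phi=V-\frac12\Omega^2\rho^2$. We therefore call $E=-\A$ the Jacobi constant of a periodic orbit. The index ${\rm ind}(z)$ and the nullity ${\rm nul}(z)$ are the numbers of negative and zero eigenvalues of the second variation of $\A$. An orbit is degenerate if ${\rm nul}(z)>0$, that is, if its monodromy matrix $P$ has the multiplier 1.

\begin{lemma}\label{lem:hill}
For a nondegenerate $T$-periodic orbit, $\det(P-I)$ has the sign $(-1)^{{\rm ind}(z)}$.
\end{lemma}

Since $P$ is symplectic,
\begin{equation}\label{char}
\mu^{-2}\det(P-\mu I)=(\tau-\tau_1)(\tau-\tau_2),\qquad \tau=\mu+\mu^{-1}.
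\end{equation}
If the index is odd, this is negative at $\tau=2$, so $\tau_1$ and $\tau_2$ are real with $\tau_2<2<\tau_1$. Hence {\it a nondegenerate orbit of odd index has exactly one multiplier in $(1,\infty)$}. It is simply unstable if $\tau_2\geq-2$, and has a further, negative, pair of real multipliers otherwise. In both cases it has an unstable manifold, which in the bar's frame returns to the same position after each period $T$.

To find such orbits we use the symmetry $z\to-z$. The set $H\setminus\{0\}$ is contractible, so its quotient by this symmetry has the homotopy type of $\mathbb{RP}^\infty$. The quotient has exactly one non-zero mod 2 homology class in each degree $d$, and every continuous odd map $\Gamma:S^d\to H\setminus\{0\}$ induces a cycle representing this class.

\begin{lemma}\label{lem:mm}
Assume (H1).

(i) For a residual set of continuous $T$-periodic symmetric $2\times2$ matrices $S(t)$, all non-zero $T$-periodic orbits of the potential $V+z\cdot S(t)z/(1+\rho^2)$ are nondegenerate.

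(ii) Let ${\cal U}=-{\cal U}$ be an open subset of $H\setminus\{0\}$, and $\Gamma:S^d\to{\cal U}$ a continuous odd map. Let $c$ be the infimum of $\max\A$ over the mod 2 cycles in ${\cal U}/\pm$ homologous to the cycle induced by $\Gamma$. If $-\infty<c<\inf_{\partial{\cal U}}\A$, then ${\cal U}$ contains a periodic orbit $z$ with $\A(z)=c$ and ${\rm ind}(z)\leq d\leq{\rm ind}(z)+{\rm nul}(z)$.
\end{lemma}

Part (i) is the sense in which degeneracy is non-generic: it is removed by an arbitrarily weak bisymmetric periodic term. We can now state the main result.

\begin{theorem}[arbitrary amplitudes]\label{th:any}
Assume (H1) and (H2), and let $k=\lceil2\Omega/\omega\rceil$. There is a pair of non-zero $T$-periodic orbits $z$, $-z$ with
\begin{equation}\label{main}
{\rm ind}(z)\leq 2k-1\leq{\rm ind}(z)+{\rm nul}(z),\qquad E(z)\leq\av{\max\Phi(\cdot,t)} .
\end{equation}
If they are nondegenerate, each has exactly one multiplier in $(1,\infty)$, and hence an unstable manifold.
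\end{theorem}

{\it Proof.} For $z=\sum c_ne^{in\omega t}$ we have
\begin{equation}\label{fourier}
\av{|Dz|^2}=\sum_n(\Omega+n\omega)^2|c_n|^2 .
\end{equation}
Call a harmonic slow if $|\Omega+n\omega|<\Omega$. There are exactly $k-1$ slow harmonics. We apply Lemma \ref{lem:mm} with ${\cal U}=H\setminus\{0\}$ and $d=2k-1$. The value $c$ then does not depend on the choice of $\Gamma$.

The slow harmonics and the harmonic $n=0$ span a space of real dimension $2k$, on which $\av{|Dz|^2}\leq\Omega^2\av{|z|^2}$. By (H2), $\A<\A(0)$ on a small sphere of this space. Hence $c<\A(0)=\inf_{\partial{\cal U}}\A$.

Let $X$ be the space of loops with no slow harmonics. On $X$ we have $\av{|Dz|^2}\geq\Omega^2\av{|z|^2}$, so $\A\geq-\av{\max\Phi}$. The maximum is finite because the force is bounded. The set $(H\setminus X)/\pm$ retracts onto $\mathbb{RP}^{2k-3}$ (it is empty if $k=1$), so it has no homology in degree $2k-1$. Every cycle in the definition of $c$ therefore meets $X$, and $c\geq-\av{\max\Phi}$. Lemma \ref{lem:mm} gives the orbit. If it is nondegenerate, its index is $2k-1$, which is odd. $\square$

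We next consider patterns which are both weak with respect to $V_0$, with no assumption on their ratio. Let $R$ be the corotation radius of $V_0$, so that $V_0'(R)=\Omega^2R$, and let $\kappa^2=V_0''(R)+3\Omega^2$. We assume $0<\kappa<2\Omega$, as holds wherever circular orbits are stable and the angular velocity decreases outwards. Let $\phi=\psi_0$ be the bar's major axis, that is, a minimum of $V_b(R,\phi)$ with $V_b''\equiv\partial_\phi^2V_b(R,\psi_0)>0$. We take $V_0$, $V_b$, $V_s$ smooth near $\rho=R$, and write $\eps=\eps_b+\eps_s$.

\begin{theorem}[arbitrary ratio]\label{th:ratio}
Let $\kappa/\omega$ not be an integer. There is $\eps_0>0$ such that, for $0<\eps_b<\eps_0$ and $0\leq\eps_s<\eps_0$, the potential (\ref{pot}) has a unique $T$-periodic orbit $GL_1$ in a fixed neighborhood in $H$ of the point $(R,\psi_0)$. It lies within $O(\eps)$ of this point, and is nondegenerate with index $2\lfloor\kappa/\omega\rfloor+1$. Its multiplier $e^{\nu T}>1$ is given by
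\begin{equation}\label{nu}
\nu^2=\eps_b\,\frac{(4\Omega^2-\kappa^2)V_b''}{\kappa^2R^2}\,\big(1+O(\eps)\big).
\end{equation}
It is simply unstable if $2\kappa/\omega$ is not an integer. The unstable solution $(\delta\rho,\delta\phi)=e^{\nu t}(\xi_\rho,\xi_\phi)$, with $\xi_\rho,\xi_\phi$ periodic, satisfies
\begin{equation}\label{pitch}
\frac{\av{\xi_\rho}}{R\av{\xi_\phi}}=-\frac{2\Omega\nu}{4\Omega^2-\kappa^2}\,\big(1+O(\sqrt{\eps_b}+\eps_s)\big).
\end{equation}
All estimates are uniform in $\eps_s/\eps_b$.
\end{theorem}

The negative sign in (\ref{pitch}) means that, on time average, the manifold leaves $GL_1$ as a trailing spiral. To leading order its pitch angle is that of the pure bar. The orbit $GL_2$ is the symmetric image of $GL_1$.

{\it Proof.} Write $\rho=R+x$ and $\phi=\psi+y$, with $\psi$ constant and $\av{y}=0$. For $\eps=0$ every constant loop $(R,\psi)$ is critical, and the second variation in $(x,y)$ is
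\begin{equation}\label{second}
\av{\dot x^2-\kappa^2x^2+(R\dot y+2\Omega x)^2}.
\end{equation}
This form is diagonal in the harmonics of $x$ and of the zero-mean function $R\dot y+2\Omega(x-\av{x})$. The coefficients are $4\Omega^2-\kappa^2>0$ for $\av{x}$, $n^2\omega^2-\kappa^2$ for the other harmonics of $x$, and 1 for the rest. The form is thus nondegenerate, with index $2\lfloor\kappa/\omega\rfloor$. By the implicit function theorem, the equations for $(x,y)$ have a unique small solution, which is $O(\eps)$ and smooth in $(\psi,\eps_b,\eps_s)$. Substitution in $\A$ gives a reduced action $F(\psi;\eps_b,\eps_s)$. Its critical points correspond to the periodic orbits near the circle, and its index adds to that of (\ref{second}).

For $\eps_b=0$, the action is invariant under
\begin{equation}\label{sym}
(\rho(t),\phi(t))\to(\rho(t+t_0),\ \phi(t+t_0)+t_0\Delta),
\end{equation}
which shifts $\psi$ by $t_0\Delta$. Hence $F(\psi;0,\eps_s)$ is exactly independent of $\psi$, and
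\begin{equation}\label{factor}
F=F_0(\eps_s)+\eps_b\,G(\psi;\eps_b,\eps_s),\qquad G(\psi;0,0)=-V_b(R,\psi),
\end{equation}
with $G$ smooth. The function $G$ has a unique critical point near $\psi_0$, which is a nondegenerate maximum. This gives the orbit and its index. The orbit depends smoothly on $(\eps_b,\eps_s)$, also at $\eps_b=0$.

At $\eps=0$, Eq.(\ref{char}) has $\tau_1=2$ and $\tau_2=2\cos\kappa T\neq2$. So $\tau_1,\tau_2$ are real and smooth for small $\eps$, and $|\tau_2|<2$ if $2\kappa/\omega$ is not an integer. At $\eps_b=0$ the orbit belongs to the family (\ref{sym}), so $\tau_1=2$. Thus $\tau_1-2=2(\cosh\nu T-1)$ is $\eps_b$ times a smooth function, whose value at $\eps=0$ can be found from the pure bar. There the orbit is the point $L_1$, and
\[
(\nu^2+\Phi_{\rho\rho})(\rho^2\nu^2+\Phi_{\phi\phi})+4\Omega^2\rho^2\nu^2=\Phi_{\rho\phi}^2,\qquad
\frac{\xi_\rho}{\xi_\phi}=\frac{2\Omega\rho\nu-\Phi_{\rho\phi}}{\nu^2+\Phi_{\rho\rho}},
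\]
where $\Phi_{\rho\rho}=\kappa^2-4\Omega^2+O(\eps_b)$, $\Phi_{\phi\phi}=\eps_bV_b''+O(\eps_b^2)$ and $\Phi_{\rho\phi}=O(\eps_b)$. This proves (\ref{nu}), and also (\ref{pitch}) for $\eps_s=0$.

At $\eps=0$ the only periodic variation is a change of $\psi$, so $P-I$ has rank 3. By Cramer's rule there is a smooth vector function of the independent variables $(\nu,\eps_b,\eps_s)$ which spans $\ker(P-e^{\nu T}I)$ whenever this kernel is non-zero. With this vector as initial condition, the left side of (\ref{pitch}) extends to a smooth function $J(\nu,\eps_b,\eps_s)$. For $\nu=\eps_b=0$ the solution is tangent to the family (\ref{sym}), so $\delta\rho$ is proportional to $\dot\rho$ and has zero mean. Hence $J(0,0,\eps_s)=0$, and
\[
J=\nu\,\big[\partial_\nu J(0,0,0)+O(\nu+\eps_s)\big]+O(\eps_b).
\]
By (\ref{nu}), $\nu$ is of exact order $\sqrt{\eps_b}$. The case $\eps_s=0$ fixes $\partial_\nu J(0,0,0)$, and (\ref{pitch}) follows. $\square$

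\section{Application in a Milky-Way type model}

\subsection{Potential}

As a reference we take a rotation curve which rises linearly up to a radius $\rho_c$ and then has the constant value $v$. With $R=v/\Omega>\rho_c$, its potential is
\begin{equation}\label{flat}
V_f(\rho)=v^2\ln\frac{\rho}{R}\quad(\rho\geq\rho_c),\qquad
V_f(\rho)=v^2\Big[\ln\frac{\rho_c}{R}+\frac{\rho^2-\rho_c^2}{2\rho_c^2}\Big]\quad(\rho\leq\rho_c).
\end{equation}
The function $V_f$ is concave in $\rho^2$, and $V_f\geq v^2\ln(\rho/R)$ everywhere. The maximum of $V_f-\frac12\Omega^2\rho^2$ is $-v^2/2$, reached at $\rho=R$. We write the full potential as
\begin{equation}\label{ab}
V=V_f+W,\qquad |W|\leq a\,v^2,\qquad|\rho\,\partial_\rho W|\leq b\,v^2 .
\end{equation}
Here $W$ contains the bar, the spirals, and the departure of the true axisymmetric field from (\ref{flat}). The constants $a,b$ need not be small, and only the sum $V$ needs to be smooth. We set
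\[
\beta=\omega/\Omega,\qquad\beta_*=\sqrt{2\pi/e}\approx1.520 .
\]

We will use the radial orbit of the potential $v^2\ln\rho$ which leaves the center and returns to it after a time $\ell$. It is given by
\begin{equation}\label{arc}
r=r_me^{-s^2/2},\qquad dt=\frac{r_m}{v}e^{-s^2/2}ds,\qquad r_m=\frac{v\ell}{\sqrt{2\pi}},\qquad-\infty<s<\infty .
\end{equation}
Indeed, $\dot r=-vs$ and $\ddot r=-v^2/r$. Under the time average along this arc, $s$ is a standard Gaussian variable. So the mean of $\dot r^2$ is $v^2$, and the mean of $\ln r$ is $\ln r_m-\frac12$.

\subsection{Location of the generalized orbits}

\begin{theorem}[location]\label{th:loc}
Assume (H1), (H2) and (\ref{ab}). The orbits constructed in Theorem \ref{th:any} satisfy
\begin{eqnarray}
-\Lambda-a&\leq&\frac{E}{v^2}+\frac12\ \leq\ a,\label{ebound}\\
-\Lambda-2a-\frac b2&\leq&\Big\langle\ln\frac{\max(\rho,\rho_c)}{R}\Big\rangle\ \leq\ 2a+\frac b2,\label{rbound}
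\end{eqnarray}
where
\[
\Lambda=\begin{cases}0,&\beta\geq2,\\ \frac12\ln\max(1,K),&1\leq\beta<2,\\ \ln(k\beta/\beta_*),&\beta<1,\end{cases}
\qquad K=(\beta-1)^2+\frac{(\beta+1)^2}{(\beta+1)^2+1}.
\]
In particular, $\Lambda=0$ for $\beta\geq2$ and for $1\leq\beta\leq1.38$, and $\Lambda<0.013$ at the Lindblad resonance $\beta=\sqrt2$.
\end{theorem}

When $\Lambda=0$, the Jacobi constant and the geometric mean radius are thus pinned to their corotation values, with errors linear in the amplitudes.

{\it Proof.} The upper bound in (\ref{ebound}) follows from (\ref{main}). For the lower bound it suffices to find a continuous odd map $\Gamma:S^{2k-1}\to H\setminus\{0\}$ whose loops satisfy
\begin{equation}\label{test}
\av{|Dz|^2}\leq v^2,\qquad\av{\ln(|z|/R)}\geq-\Lambda ,
\end{equation}
since then $c\leq\max\A\circ\Gamma\leq v^2(\frac12+\Lambda+a)$.

{\it Case $\beta\geq2$.} Here $k=1$, and we take the constant loops $z=Re^{i\psi}$.

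{\it Case $1\leq\beta<2$.} Here $k=2$. Put $B=(\beta+1)^2$, $K_*=\max(1,K)$ and $\zeta=e^{i\omega t}$. For $(p_0,p_1)\in S^3\subset\mathbb{C}^2$ define
\begin{equation}\label{sphere}
z=\frac{R\,(p_0+p_1\zeta^{-1})(1+q\zeta)}{\sqrt{K_*}\,\max(|p_0|,|p_1|)},\qquad q=-\frac{p_0\bar p_1}{|p_1|^2+B|p_0|^2}.
\end{equation}
This map is continuous and odd, and $|q|\leq1/(2\sqrt B)<1$. By Jensen's formula,
\[
\av{\ln|p_0+p_1\zeta^{-1}|}=\ln\max(|p_0|,|p_1|),\qquad\av{\ln|1+q\zeta|}=0 ,
\]
so $\av{\ln(|z|/R)}=-\Lambda$. By (\ref{fourier}), $\av{|Dz|^2}=v^2N/[K_*\max(|p_0|^2,|p_1|^2)]$, where
\[
N=(\beta-1)^2|p_1|^2+|p_0+p_1q|^2+B|p_0q|^2=(\beta-1)^2|p_1|^2+\frac{B|p_0|^4}{|p_1|^2+B|p_0|^2}.
\]
If $\chi=|p_1/p_0|^2\leq1$, then $N/|p_0|^2=(\beta-1)^2\chi+B/(\chi+B)$. This is convex in $\chi$, with the values 1 and $K$ at $\chi=0$ and $\chi=1$, so it is at most $K_*$. If $\chi=|p_0/p_1|^2\leq1$, then $N/|p_1|^2=(\beta-1)^2+B\chi^2/(1+B\chi)$, which increases with $\chi$ and is at most $K$. This proves (\ref{test}).

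Finally, $K\leq1$ is equivalent to $(\beta-1)^2(B+1)\leq1$. The left side increases for $\beta\geq1$, and is below $0.97$ at $\beta=1.38$. At $\beta=\sqrt2$ one has $K<1.026$.

{\it Case $\beta<1$.} For $p\in S^{2k-1}\subset\mathbb{C}^k$, divide $[0,T]$ into consecutive intervals of lengths $\ell_j=T|p_j|^2$. On the $j$-th interval let $z=e^{-i\Omega t}(p_j/|p_j|)\,r(t)$, where $r$ is the arc (\ref{arc}) of duration $\ell_j$. The loop vanishes at all endpoints, so it is periodic. The map is odd. It is continuous in $H$, because an arc has $H^1$ norm $O(\sqrt{\ell_j})$ as $\ell_j\to0$. We have $\av{|Dz|^2}=v^2$, and
\[
\av{\ln(|z|/R)}=\ln\frac{\Omega T}{\sqrt{2\pi e}}+\sum_j|p_j|^2\ln|p_j|^2\ \geq\ \ln\frac{\beta_*}{\beta}-\ln k .
\]
This proves (\ref{test}) and completes the proof of (\ref{ebound}).

Every periodic orbit satisfies the virial identity $\av{|Dz|^2}=\av{\rho\,\partial_\rho V}$, which is the equation $\A'(z)z=0$. Therefore
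\[
E=\av{V-\tfrac12\rho\,\partial_\rho V}=v^2\Big\langle\ln\frac{\max(\rho,\rho_c)}{R}\Big\rangle-\frac{v^2}{2}+\av{W-\tfrac12\rho\,\partial_\rho W},
\]
and (\ref{rbound}) follows from (\ref{ebound}). $\square$

Theorem \ref{th:loc} does not determine how often the orbit winds around the center. For fast enough forcing, the winding can be fixed up to an explicit amplitude.

\begin{theorem}[exact corotation]\label{th:cor}
Assume (H1), $|W|\leq av^2$, and
\begin{equation}\label{gap}
2a+\frac{\beta\rho_c}{\sqrt{2\pi}\,R}<\ln\frac{\beta}{\beta_*}.
\end{equation}
Then there is a pair of $T$-periodic orbits $z$, $-z$ which never pass through the center, and whose mean angular velocity in the rest frame is exactly $\Omega$. They satisfy ${\rm ind}(z)\leq1\leq{\rm ind}(z)+{\rm nul}(z)$. If they are nondegenerate, each has exactly one multiplier in $(1,\infty)$.
\end{theorem}

{\it Proof.} Let ${\cal U}$ be the set of loops which avoid the center and have winding number zero in the bar's frame. Take for $\Gamma$ the constant loops $Re^{i\psi}$, so that $c\leq v^2(\frac12+a)$. Since $\beta>1$, all coefficients in (\ref{fourier}) are positive. As the force is bounded, $\A$ is bounded below and $c>-\infty$.

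A loop in $\partial{\cal U}$ passes through the center, say at $t=0$. Let $r(t)$ be the arc (\ref{arc}) with $\ell=T$, so that $r_m=\sqrt{2\pi}R/\beta$, and let $\tilde r=\max(r,\rho_c)$. Concavity in $\rho^2$ gives $V_f(\rho)\leq v^2[\ln(\tilde r/R)+\rho^2/(2\tilde r^2)-\frac12]$. Since $|Dz|\geq|\dot\rho|$,
\begin{equation}\label{coll}
\A(z)\geq\tfrac12\av{\dot\rho^2-v^2\rho^2/\tilde r^2}+v^2\big[\tfrac12-\av{\ln(\tilde r/R)}-a\big].
\end{equation}
The first term is non-negative. For $\rho$ with compact support in $(0,T)$, this follows from $\tilde r\geq r$ and the identity
\[
\dot\rho^2-\frac{v^2\rho^2}{r^2}=r^2\Big[\frac{d}{dt}\frac{\rho}{r}\Big]^2+\frac{d}{dt}\frac{\rho^2\dot r}{r}.
\]
It extends by density to all $\rho$ vanishing at $0$ and $T$.

By the Gaussian tail bound ${\rm Prob}(|s|>s_0)\leq e^{-s_0^2/2}$, the fraction of time during which $r<x$ is at most $x/r_m$. Integrating this against $dx/x$ from $0$ to $\rho_c$ gives $\av{\ln(\tilde r/r)}\leq\rho_c/r_m$. Hence (\ref{coll}) yields
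\[
\inf_{\partial{\cal U}}\A\geq v^2\Big[\frac12+\ln\frac{\beta}{\beta_*}-\frac{\beta\rho_c}{\sqrt{2\pi}R}-a\Big],
\]
which exceeds $c$ by (\ref{gap}). Lemmas \ref{lem:mm} and \ref{lem:hill}, with $d=1$, conclude the proof. $\square$

At the resonance excluded from Theorem \ref{th:ratio}, existence is already given by Theorem \ref{th:any}. For weak patterns we can also describe the orbits. Let $V_0=v^2\ln\rho$ near $R$, so that $\kappa=\sqrt2\,\Omega$, and let $V_s={\rm Re}[\hat V(\rho)e^{im(\phi+t\Delta)}]$. Let $V_b$ and $\psi_0$ be as in Theorem \ref{th:ratio}.

\begin{theorem}[inner Lindblad resonance]\label{th:res}
Suppose that $m\Delta=\kappa$ and $f\equiv\hat V'(R)+\sqrt2\,m\hat V(R)/R\neq0$. If $\eps_s>0$ and $\delta=\eps_b\eps_s^{-2/3}>0$ are small enough, there is a nondegenerate, and unstable, $T$-periodic orbit of index 3 within $O(\eps_s^{1/3})$ of the point $(R,\psi_0)$. To leading order it is an epicycle of radial amplitude
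\begin{equation}\label{cube}
\Big(\frac{3\eps_sR^4|f|}{v^2}\Big)^{1/3}\big(1+O(\eps_s^{1/3}+\delta)\big).
\end{equation}
\end{theorem}

The condition on $\delta$ allows the two amplitudes to be comparable. The exponent $1/3$ is the usual one for a resonantly forced anharmonic oscillator. The proof is given in Appendix B.

\subsection{Discussion}

{\it Pattern speeds.} For two-armed spirals, the range $1\leq\beta\leq1.38$ corresponds to $0.31\leq\Omega_{sp}/\Omega\leq0.5$. It contains the values of EHC, $\Omega=45$ and $\Omega_{sp}=20$~km/s/kpc, for which $\beta=10/9$. For four-armed spirals it corresponds to $0.655\leq\Omega_{sp}/\Omega\leq0.75$, which contains the values $40$ and $28$~km/s/kpc used in \cite{nac26}. The range $\beta\geq2$ covers four-armed spirals with $\Omega_{sp}\leq\Omega/2$, and nuclear bars at least twice as fast as the main bar.

In both ranges, $2k-1=2\lfloor\kappa/\omega\rfloor+1$. The orbits of Theorem \ref{th:any} then have the same index as the perturbative orbits $GL_1$, $GL_2$, and the same Jacobi constant and mean radius in the limit $a,b\to0$. This is the sense in which they generalize them. For other values of $\beta$ the two indices can differ, and Theorem \ref{th:any} then gives a different unstable pair.

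{\it Amplitudes.} A single harmonic of order $m$ and Q-strength $Q$ has amplitude $Qv^2/m$, so a bar with $Q=0.25$ contributes $0.125$ to $a$. The limits set by (\ref{gap}) are of this order. Take $\rho_c=0.1R$. For a four-armed spiral with the pattern speeds of EHC, $\beta=20/9$, and (\ref{gap}) holds for $a\leq0.14$. For a nuclear bar three times faster than the main bar, $\beta=4$, and it holds for $a\leq0.40$.

The two patterns can also exchange roles. In the frame of the two-armed spiral of EHC one has $\beta=5/2$, and with the same $\rho_c$, (\ref{gap}) holds for $a\leq0.22$. Such a galaxy has, generically, an unstable pair corotating exactly with the {\it spirals}, whose manifolds recur in the spirals' frame.

{\it Frozen potentials.} To lowest order, the instantaneous equilibria lie at the critical azimuths of $\eps_bV_b+\eps_sV_s$ on the circle $\rho=R$. If both terms are $m=2$ harmonics and the spiral one is larger, these azimuths circulate with the spirals. By Theorem \ref{th:ratio}, however, $GL_1$ and $GL_2$ remain within $O(\eps)$ of the bar's axis. Thus, when a steady spiral has its own pattern speed, the wandering of the instantaneous equilibria does not imply that the manifolds detach from the bar.

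\section{Conclusions}

We have studied the generalized Lagrangian orbits of a barred galaxy without assuming that the second pattern is weaker than the bar. The results are:

1. For any amplitudes and any two pattern speeds, resonant or not, there is a pair of periodic orbits in the bar's frame which generically have exactly one multiplier larger than 1, and hence unstable manifolds (Theorem \ref{th:any}).

2. For a flat rotation curve, their Jacobi constant and mean radius obey the explicit bounds (\ref{ebound}) and (\ref{rbound}). These close on corotation for $\omega\geq2\Omega$ and for $\Omega\leq\omega\leq1.38\,\Omega$. Under the condition (\ref{gap}), a pair corotates exactly with the bar (Theorems \ref{th:loc} and \ref{th:cor}).

3. For weak patterns away from resonances, $GL_1$ and $GL_2$ stay at the ends of the bar, are simply unstable, and have trailing manifolds, for every ratio of the amplitudes (Theorem \ref{th:ratio}). At the inner Lindblad resonance they persist, with the size (\ref{cube}) (Theorem \ref{th:res}).

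Several questions are not settled here. At large amplitudes we have not shown that the orbits lie on a continuous branch issuing from $L_1$ and $L_2$, nor that their manifolds are trailing, and their winding is controlled only under (\ref{gap}). Theorems \ref{th:any}, \ref{th:loc} and \ref{th:cor} allow any number of patterns with commensurable relative speeds, but the case of several incommensurable relative speeds is outside the present method.

\appendix

\section{Proofs of the lemmas}

{\it Lemma \ref{lem:hill}.} This is a case of Hill's formula \cite{bol10}, and we include a short proof. Let $M(t)$ be the Hessian of $V$ along the orbit. Let $P_\lambda$ be the monodromy matrix of the linear system with action $\frac12\av{|D\xi|^2-\xi\cdot M\xi+\lambda|\xi|^2}$. The analytic function $g(\lambda)=\det(P_\lambda-I)$ vanishes exactly when $-\lambda$ is an eigenvalue of the second variation.

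Let $\varpi$ be the symplectic form. The range of $P_\lambda-I$ is the $\varpi$-orthogonal complement of its kernel. For $u_1,u_2$ in the kernel, with corresponding periodic solutions $\xi_1,\xi_2$, variation of constants gives $\varpi(u_1,\partial_\lambda P_\lambda u_2)=\pm\int_0^T\xi_1\cdot\xi_2\,dt$, which is a definite form. So $\partial_\lambda P_\lambda$ maps the kernel isomorphically onto the cokernel. The order of each zero of $g$ therefore equals the multiplicity of the eigenvalue.

For large $\lambda$ we can scale $M$ to zero while keeping the action positive definite, so without changing the sign of $g$. For $M=0$,
\[
g=|e^{(\sqrt\lambda+i\Omega)T}-1|^2\,|e^{(-\sqrt\lambda+i\Omega)T}-1|^2>0 .
\]
Since $g$ has ${\rm ind}(z)$ zeros in $\lambda>0$, counted with order, $g(0)$ has the sign $(-1)^{{\rm ind}(z)}$. $\square$

\medskip
{\it Lemma \ref{lem:mm}.} The proof has three steps.

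1) {\it Compactness.} Suppose that $\A(z_j)$ is bounded and $\A'(z_j)\to0$. Write $z_j=z_j^0+z_j^\perp$, where $z_j^0$ is the harmonic with $\Omega+n\omega=0$, if there is one. By (\ref{fourier}), $\av{|Dz_j^\perp|^2}$ controls the norm of $z_j^\perp$ in $H$. The identity $\A'(z_j)z_j^\perp=\av{|Dz_j^\perp|^2}-\av{\nabla V\cdot z_j^\perp}$ and the bound on the force show that $z_j^\perp$ is bounded. Then $\av{V(z_j,t)}$ is bounded. As $z_j^0$ has constant modulus, the last condition of (H1) bounds $z_j^0$ too (this is the argument of \cite{alp76}). Since $\A'$ is the sum of an invertible linear map and a compact map, a subsequence converges. So $\A$ satisfies the Palais--Smale condition, and its Hessian is the identity plus a compact operator.

2) {\it Genericity.} Let $\A_S$ be the action of the perturbed potential, which also satisfies (H1). Consider the map $(z,S)\mapsto\A_S'(z)$ at a zero with $z\neq0$. A vector $\xi$ orthogonal to the range of its derivative solves the variational equations. It also satisfies $\av{\nabla\delta V(z(t),t)\cdot\xi(t)}=0$ for every $\delta V=z\cdot\delta S(t)z/(1+\rho^2)$. At a point $z\neq0$, the vector $h=\delta S\,z$ is arbitrary, and hence so is
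\[
\nabla\delta V=\frac{2}{1+\rho^2}\Big[h-\frac{(z\cdot h)\,z}{1+\rho^2}\Big].
\]
Localizing $\delta S$ in time shows that $\xi$ vanishes on an interval, and so identically. The zero set is therefore a manifold, and its projection on $S$ is a Fredholm map of index zero. By the Sard--Smale theorem \cite{sma65} its regular values are residual. This proves (i).

3) {\it Minimax.} Choose regular values $S_j\to0$, with actions $\A_j$ and minimax values $c_j$. Since $\A_j\to\A$ uniformly, $c_j\to c$, and for large $j$ we have $c_j<\inf_{\partial{\cal U}}\A_j$. Sublevel sets of $\A_j$ in ${\cal U}$ at levels near $c_j$ are then closed in $H$, and Morse theory \cite{pal63} applies to their quotients by $\pm$.

For small $\eta>0$, the given homology class is represented in $\{\A_j\leq c_j+\eta\}$ but not in $\{\A_j\leq c_j-\eta\}$. The relative homology of this pair in degree $d$ is therefore non-zero. So $\A_j$ has a critical point $z_j\in{\cal U}$ of index $d$ at the level $c_j$.

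The $z_j$ form a Palais--Smale sequence for $\A$. A subsequence converges to a critical point $z$ with $\A(z)=c$, which cannot lie on $\partial{\cal U}$. The Hessians converge in norm, so ${\rm ind}(z)\leq d\leq{\rm ind}(z)+{\rm nul}(z)$. $\square$

\section{Reduction at the Lindblad resonance}

We prove Theorem \ref{th:res}, with the notation of the proof of Theorem \ref{th:ratio}.

1) {\it Reduction.} For $\omega=\kappa$ the form (\ref{second}) is non-negative, with kernel
\[
x={\rm Re}(we^{i\omega t}),\qquad y={\rm Re}\Big(\frac{2i\Omega}{\kappa R}\,we^{i\omega t}\Big),\qquad w\in\mathbb{C}.
\]
It is positive definite on the $L^2$-orthogonal complement of this kernel. Solving the equations on the complement gives a smooth reduced action $F(\psi,u;\eps_b,\eps_s)$, where $u=we^{-im\psi}$.

For $\eps_b=0$, the symmetry (\ref{sym}) shifts $\psi$ and fixes $u$, so $F$ is independent of $\psi$. For $\eps_s=0$, the action is invariant under shifts of time, so $F$ depends on $u$ only through $|u|^2$. Consequently $F=F_0(u;\eps_s)+\eps_bG$, with $G$ smooth and
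\begin{eqnarray*}
G&=&-V_b(R,\psi)+O(|u|+\eps),\qquad\partial_uG=O(|u|+\eps_s),\\
F_0&=&F_0(0;\eps_s)+\gamma|u|^4-\tfrac12\eps_s{\rm Re}(f\bar u)+O(|u|^6+\eps_s|u|^2+\eps_s^2|u|).
\end{eqnarray*}
The term linear in $u$ is $-\eps_s\av{x\,\partial_\rho V_s+y\,\partial_\phi V_s}$, evaluated on the kernel.

2) {\it The quartic coefficient.} The constant $\gamma$ is found by minimizing the unperturbed action over the second-order corrections to the epicycle. Minimizing over $\phi$ replaces $\av{\rho^2(\Omega+\dot\phi)^2}$ by $\Omega^2/\av{\rho^{-2}}$. Put $\rho=\rho_0e^{\sigma}$, with $\av{\sigma}=0$, and minimize over $\rho_0$. Up to a constant, the action becomes $\frac12v^2\ln Y$, where
\[
Y=\Omega^{-2}\av{\dot\sigma^2e^{2\sigma}}+\av{e^{-2\sigma}}^{-1}.
\]
To fourth order it suffices to take $\sigma=\sigma_1\cos\omega t+\sigma_2\cos2\omega t$, with $\sigma_1\simeq|u|/R$ and $\sigma_2=O(\sigma_1^2)$. Using $\omega^2=2\Omega^2$, the two terms of $Y$ are, to this order,
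\[
\sigma_1^2+4\sigma_2^2+3\sigma_1^2\sigma_2+\tfrac12\sigma_1^4\qquad\mbox{and}\qquad1-\sigma_1^2-\sigma_2^2+\sigma_1^2\sigma_2+\tfrac34\sigma_1^4 .
\]
Their sum is minimal at $\sigma_2=-\frac23\sigma_1^2$, where $Y=1-\sigma_1^4/12$. Hence $\gamma=-v^2/(24R^4)$.

3) {\it Critical points.} Put $u=\eps_s^{1/3}U$. On bounded sets of $U$, the equation $\eps_s^{-1}\partial_uF=0$ differs by $O(\eps_s^{1/3}+\delta)$, in the $C^1$ norm in $(U,\psi)$, from the equation for the critical points of $\gamma|U|^4-\frac12{\rm Re}(f\bar U)$. This function has a single critical point. It is a nondegenerate maximum, with $|U|^3=|f|/(8|\gamma|)=3R^4|f|/v^2$. The implicit function theorem gives a solution $U(\psi)$ with bounded derivative, and proves (\ref{cube}).

Along this solution, $dF/d\psi=\eps_b\,\partial_\psi G=\eps_b[-\partial_\psi V_b(R,\psi)+O(\eps_s^{1/3})]$ in the $C^1$ norm. So there is a nondegenerate maximum at $\psi=\psi_0+O(\eps_s^{1/3})$. The orbit is nondegenerate with index $2+1=3$, and it is unstable by Lemma \ref{lem:hill}. $\square$

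\end{document}
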